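\documentclass[a4paper,twoside,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Whard}{\mathsf{W}}
\newcommand{\norm}[1]{\|#1\|}

\title{On the Cost of Degrading a Channel: A Pigeonhole Proof of Tal's Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tal showed that degrading a channel with $q$ input letters to one with $L$ output letters can cost mutual information of order $L^{-2/(q-1)}$. This limits the usual methods of constructing polar and LDPC codes. We give a short proof of his bound, with the same constant, by the pigeonhole principle. The proof needs no optimization over quantization cells and no limit: the bound holds for one explicit symmetric channel, which has $q\lceil (q+1)L/2\rceil$ output letters.
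\end{abstract}

\section{Introduction}
Constructing a polar code \cite{Arikan,STA} means assessing synthesized channels whose output alphabets are exponentially large in the code length. A standard remedy \cite{TalVardy} is to fix a budget of $L$ output letters, and to replace any channel that exceeds it by a degraded one. Such a replacement costs mutual information, and hence rate.

For channels with $q$ input letters, upper bounds on this cost were given in \cite{TSV,PeregTal,GYB}. Tal \cite{Tal} proved a lower bound of order $L^{-2/(q-1)}$. Kartowsky and Tal \cite{KT} later matched this power of $L$ from above, and carried the lower bound over to upgrading. A closely related problem is the quantization of probability vectors under Kullback--Leibler divergence. For it, lower bounds have been derived from rate-distortion theory \cite{ATP}, from total variation covering numbers \cite{Tang}, and from small-ball probabilities \cite{BPS}.

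The proof in \cite{Tal} uses a channel whose posterior vectors form an ever finer grid in the simplex. It reduces to deterministic quantizers, bounds the cost of a cell by H\"older's defect formula, and shows by an exchange argument that the best cell is a discrete ball. It then estimates the volume and second moment of that ball by Riemann sums, equalizes the cells by convexity, and passes to the limit.

In this paper we use a \emph{coarse} grid, and place it on the \emph{square roots} of the posteriors. The cost of degrading is at least the mean squared distance from these points to $L$ centers. Since the points are well separated and outnumber the centers, most of them must share a center, and sharing has a price. That is the whole argument, and none of the steps listed above is needed.

The ingredients are not new. From \cite{Tal} we take the plan of spreading equally likely posteriors over a grid and bounding the cost by a quadratic. We also take the device of additive noise whose law is revealed to the receiver, which appears there in a side remark. Square-root coordinates on an orthant of a ball were used for the upper bound in \cite{KT}, and playing a packing against a covering goes back to \cite{KolmogorovTikhomirov}. To our knowledge, what is new is the choice of channel, and the fact that so crude a count yields the full constant of \cite{Tal}.

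Section~\ref{sec:notation} fixes notation and states the theorem, and Section~\ref{sec:implications} recalls what it means for code construction. Section~\ref{sec:lemmas} proves two elementary inequalities. Section~\ref{sec:bounding} builds the channel and completes the proof.

\section{Notation and problem statement}
\label{sec:notation}
Let $W\colon\calX\to\calY$ be a channel with $|\calX|=q\geq2$ and finite output alphabet $\out(W)=\calY$. Given an input distribution $P_X$, write $I(W)=I(X;Y)$, in nats. We call $W$ \emph{symmetric} \cite[page 94]{Gallager} if the columns of its transition matrix can be split into blocks such that, within each block, the rows are permutations of one another and so are the columns.

A channel $Q\colon\calX\to\calZ$ is \emph{degraded} with respect to $W$, written $Q\prec W$, if its output $Z$ can be produced by passing $Y$ through a further channel. Thus $X-Y-Z$ is a Markov chain, and $I(Q)=I(X;Z)$. The \emph{degrading cost} is
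\[
\DC(q,L)\triangleq\sup_{W,P_X}\quad\min_{\substack{Q\;:\;Q\prec W,\\ |\out(Q)|\leq L}}\quad\big(I(W)-I(Q)\big)\;.
\]
Throughout, $d\triangleq q-1$, the norm $\norm{\cdot}$ is Euclidean, and
\[
\sigma_d=\frac{\pi^{d/2}}{\Gamma(d/2+1)}
\]
is the volume of the unit ball in $\reals^d$. A set of points is \emph{$\delta$-separated} if any two of them are at distance at least $\delta$.

The best known upper bound has the form $\DC(q,L)\leq\nu(q)\,L^{-2/(q-1)}$ for $L\geq 2q$, where $\nu$ depends on $q$ alone \cite{KT}. Our subject is the lower bound.

\begin{theo}
\label{theo:main}
For all integers $q\geq2$ and $L\geq1$,
\begin{equation}
\label{eq:main}
\DC(q,L)\geq\frac{q-1}{2(q+1)}\cdot\left(\frac{1}{\sigma_{q-1}\cdot(q-1)!}\right)^{\frac{2}{q-1}}\cdot\left(\frac1L\right)^{\frac{2}{q-1}}\;.
\end{equation}
More precisely, there is a symmetric channel $\Whard$ with $q$ input letters and $q\lceil(q+1)L/2\rceil$ output letters having the following property. Under the uniform input distribution, $I(\Whard)-I(Q)$ is at least the RHS of (\ref{eq:main}) for every $Q\prec\Whard$ with $|\out(Q)|\leq L$.
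\end{theo}

This contains \cite[Theorem 2]{Tal}, where the bound is reached only in the limit, along a sequence of symmetric channels with uniform input. Here the sequence may be taken constant. Our channels differ from those of \cite{Tal}.

\section{Implications for code construction}
\label{sec:implications}
The consequences are those drawn in \cite{Tal}. Suppose that a construction algorithm, for polar codes or for LDPC codes via density evolution, starts by degrading the underlying channel to $L$ output letters. From then on it sees only the degraded channel $Q$, so it cannot certify a rate above $I(Q)$. By (\ref{eq:main}), guaranteeing a rate loss of at most $\epsilon$ on all symmetric channels requires $L$ of order at least $(1/\epsilon)^{(q-1)/2}$. Theorem~\ref{theo:main} adds that the obstruction is already present when the output alphabet exceeds the budget by a factor of only about $q^2/2$.

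\section{Preliminary lemmas}
\label{sec:lemmas}
Fix $P_X$ and $Q\prec W$, and discard output letters of probability zero. To each output letter of either channel, attach the unit vector of square roots of its posterior probabilities:
\[
\bfu_y\triangleq\Big(\sqrt{P_{X|Y}(x|y)}\Big)_{x\in\calX}\;,\qquad
\bfv_z\triangleq\Big(\sqrt{P_{X|Z}(x|z)}\Big)_{x\in\calX}\;.
\]
The first lemma turns information into distance. It is the classical comparison of Kullback--Leibler divergence with Hellinger distance \cite[Lemma 2.4]{Tsybakov}.

\begin{lemm}
\label{lemm:hellinger}
We have
\[
I(W)-I(Q)\geq\sum_{y}P_Y(y)\,\min_{z}\norm{\bfu_y-\bfv_z}^2\;.
\]
\end{lemm}
\begin{IEEEproof}
Since $I(W)-I(Q)=H(X|Z)-H(X|Y)$ and $\ln t\geq2-2/\sqrt t$ for $t>0$,
\[
I(W)-I(Q)=\E\left[\ln\frac{P_{X|Y}(X|Y)}{P_{X|Z}(X|Z)}\right]
\geq 2-2\,\E\left[\sqrt{\frac{P_{X|Z}(X|Z)}{P_{X|Y}(X|Y)}}\,\right]\;.
\]
Given $(Y,Z)$, the input $X$ has distribution $P_{X|Y}(\cdot|Y)$. Averaging over $X$ first, the RHS becomes
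\[
2-2\,\E\langle\bfu_Y,\bfv_Z\rangle=\E\norm{\bfu_Y-\bfv_Z}^2\geq\E\min_z\norm{\bfu_Y-\bfv_z}^2\;.
\]
\end{IEEEproof}

The second lemma is the pigeonhole step. The inequality it applies to each group is Blichfeldt's \cite{Blichfeldt}.

\begin{lemm}
\label{lemm:pigeonhole}
Let $U$ and $V$ be finite subsets of a Euclidean space, with $U$ being $\delta$-separated and $1\leq|V|\leq L$. Then,
\[
\sum_{\bfu\in U}\min_{\bfv\in V}\norm{\bfu-\bfv}^2\geq\frac{\delta^2}{2}\,\big(|U|-L\big)\;.
\]
\end{lemm}
\begin{IEEEproof}
Assign each point of $U$ to a nearest point of $V$. Consider a group of $t\geq1$ points assigned to the same $\bfv$, and write them as $\bfv+\bfw_1,\ldots,\bfv+\bfw_t$. Then,
\[
\binom t2\delta^2\leq\sum_{i<j}\norm{\bfw_i-\bfw_j}^2
=t\sum_i\norm{\bfw_i}^2-\Big\|\sum_i\bfw_i\Big\|^2\leq t\sum_i\norm{\bfw_i}^2\;.
\]
So the group contributes at least $(t-1)\delta^2/2$. Now sum over the groups, of which there are at most $L$.
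\end{IEEEproof}

\section{Bounding the degrading cost}
\label{sec:bounding}

\subsection{The channel $\Whard_S$}
Let $\calX=\{1,\ldots,q\}$, with arithmetic modulo $q$. Denote by
\[
B\triangleq\{\bfs\in[0,\infty)^d:\norm{\bfs}\leq1\}
\]
the non-negative orthant of the unit ball, which has volume $\sigma_d/2^d$. Each $\bfs\in B$ defines a distribution on $\calX$,
\[
p_\bfs\triangleq\big(s_1^2,\ldots,s_d^2,\,1-\norm{\bfs}^2\big)\;.
\]
Given a finite non-empty $S\subseteq B$, the channel $\Whard_S$ draws $\bfs$ uniformly from $S$, adds noise with distribution $p_\bfs$ to its input, and outputs $\bfs$ together with the sum. That is,
\[
\Whard_S(\bfs,b\,|\,x)=\frac{p_\bfs(b-x)}{|S|}\;,\qquad(\bfs,b)\in S\times\calX\;.
\]
The columns sharing a value of $\bfs$ form a circulant matrix, so $\Whard_S$ is symmetric. From now on the input is uniform.

\begin{coro}
\label{coro:separated}
If $S$ is $\delta$-separated, then every $Q\prec\Whard_S$ with $|\out(Q)|\leq L$ satisfies
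\[
I(\Whard_S)-I(Q)\geq\frac{\delta^2}{2}\left(1-\frac{L}{|S|}\right)\;.
\]
\end{coro}
\begin{IEEEproof}
Each output letter $(\bfs,b)$ has probability $1/(q|S|)$ and posterior $x\mapsto p_\bfs(b-x)$. Hence $\bfu_{(\bfs,b)}$ is the vector $\big(\bfs,\sqrt{1-\norm{\bfs}^2}\,\big)$, with its entries permuted in a way that depends only on $b$. For fixed $b$, these $|S|$ vectors are therefore $\delta$-separated. Applying Lemma~\ref{lemm:hellinger}, and then Lemma~\ref{lemm:pigeonhole} once for each $b$, gives
\[
I(\Whard_S)-I(Q)\geq\frac{1}{q|S|}\sum_{b\in\calX}\sum_{\bfs\in S}\min_z\norm{\bfu_{(\bfs,b)}-\bfv_z}^2
\geq\frac{1}{|S|}\cdot\frac{\delta^2}{2}\big(|S|-L\big)\;.
\]
\end{IEEEproof}

\subsection{Bounding $\DC(q,L)$}
It remains to choose $S$, and a square grid will do.

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
Let
\[
\delta=(\sigma_d\cdot d!\cdot L)^{-1/d}\;,\qquad G=B\cap\delta\integers^d\;.
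\]
Rounding each coordinate down to a multiple of $\delta$ maps $B$ into $G$. So $B$ is covered by $|G|$ cubes of volume $\delta^d$, and
\begin{equation}
\label{eq:count}
|G|\geq\frac{\sigma_d}{(2\delta)^d}
=\left(\frac\pi2\right)^{d}\frac{d!}{\Gamma(d/2+1)^2}\,L
\geq\left(\frac32\right)^{d}L
\geq\left(1+\frac d2\right)L\;.
\end{equation}
Here we used Bernoulli's inequality and $\Gamma(d/2+1)^2\leq\Gamma(1)\,\Gamma(d+1)=d!$, which is the Cauchy--Schwarz inequality for $\int_0^\infty t^{d/2}e^{-t}\,dt$.

Let $S$ consist of any $\lceil(1+d/2)L\rceil=\lceil(q+1)L/2\rceil$ points of $G$, and take $\Whard=\Whard_S$. The set $S$ is $\delta$-separated, so Corollary~\ref{coro:separated} gives
\[
I(\Whard)-I(Q)\geq\frac{\delta^2}{2}\left(1-\frac{2}{d+2}\right)=\frac{d}{2(d+2)}\,(\sigma_d\cdot d!\cdot L)^{-2/d}\;.
\]
Since $d=q-1$, this is the RHS of (\ref{eq:main}).
\end{IEEEproof}

\subsection{Two variations}
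The proof is complete. We close with two by-products of it.

\emph{One sequence for all $L$.} The channel above depends on $L$, whereas the sequence in \cite{Tal} does not. To recover this feature, let $S_M=B\cap\frac1M\integers^d$ for $M=1,2,\ldots\,$. Given $L$, keep $\delta$ as above and put $k=\lceil\delta M\rceil$. The residue of $M\bfs$ modulo $k$ splits $S_M$ into at most $k^d$ classes, each of them $(k/M)$-separated. In the proof of Corollary~\ref{coro:separated}, apply Lemma~\ref{lemm:pigeonhole} to each class separately. Covering by cubes gives $|S_M|\geq\sigma_d(M/2)^d$, and so
\[
I(\Whard_{S_M})-I(Q)\geq\frac{k^2}{2M^2}\left(1-\frac{k^dL}{|S_M|}\right)
\geq\frac{k^2}{2M^2}\left(1-\frac{(2k/M)^dL}{\sigma_d}\right)\;.
\]
As $M\to\infty$ we have $k/M\to\delta$. By (\ref{eq:count}), the limit of the last expression is at least the RHS of (\ref{eq:main}).

\emph{A constant that does not decay with $q$.} The coefficient of $L^{-2/(q-1)}$ in (\ref{eq:main}) behaves like $e/(4\pi q)$ for large $q$, and it is observed in \cite{Tal} that the bound cannot be tight. A greedy packing, as in Gilbert's bound \cite{Gilbert}, removes the decay. Put $\delta=\frac12(2L)^{-1/d}$, and let $S$ be a maximal $\delta$-separated subset of $B$. The balls of radius $\delta$ around its points cover $B$, so $|S|\geq(2\delta)^{-d}=2L$. Corollary~\ref{coro:separated} then yields
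\[
\DC(q,L)\geq\frac1{16}\left(\frac{1}{2L}\right)^{\frac{2}{q-1}}\;,
\]
again for a symmetric channel with uniform input.

\end{document}
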